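\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\bfx{{\bf x}}
\def\bfa{{\bf a}}

\begin{document}

\title[On the complexity of $b$-ary expansions]
{On the complexity of the $b$-ary expansion of a real number with small irrationality exponent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b \ge 2$ be an integer and $\xi$ a real number with irrationality exponent $\mu$.
We give a short proof that the $b$-ary expansion of $\xi$ contains at least
$\bigl(\frac{1}{\mu-1} + \frac{\mu-1}{\mu^2} - o(1)\bigr) n$ distinct blocks of length $n$.
This implies, and improves, both lower bounds obtained by Bugeaud and Kim [arXiv:2510.02059].
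\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The quality of the rational approximations to a real number is usually measured by the following exponent.

\begin{definition}
For an irrational real number $\xi$, let $\mu(\xi)$ be the supremum of the real numbers $\mu$ for which infinitely many fractions $r/s$, with $s \ge 1$, satisfy $|\xi - r/s| < s^{-\mu}$. It is called the irrationality exponent of $\xi$.
\end{definition}

We always have $\mu(\xi) \ge 2$. Equality holds for almost all $\xi$, and also for ${\rm e}$, for badly approximable numbers, and for irrational algebraic numbers.

A long repetition near the beginning of the digits of $\xi$ produces a good rational approximation to $\xi$. One thus expects a small value of $\mu(\xi)$ to force some variety among the blocks of digits. For an infinite word $\bfx$ over a finite alphabet, let $p(n, \bfx)$ be the number of its distinct factors (blocks of consecutive letters) of length $n$. Given an integer $b \ge 2$ and an irrational real number $\xi$, write
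\begin{equation}\label{xiexp}
\xi = \lfloor \xi \rfloor + \sum_{j \ge 1} \frac{a_j}{b^j}, \qquad a_j \in \{0, 1, \ldots, b-1\},
\end{equation}
and put $\bfa = a_1 a_2 \ldots$ and $p(n, \xi, b) = p(n, \bfa)$.

The smallest possible complexity is $p(n, \xi, b) = n+1$ for all $n$. Ferenczi and Mauduit \cite{FeMa97} proved that it occurs only for transcendental $\xi$, and Adamczewski \cite{Ad10} showed that $p(n, \xi, b) - n$ tends to infinity whenever $\mu(\xi) = 2$. Bugeaud and Kim \cite{BuKim17} obtained linear lower bounds of slope greater than $1$ when $\mu(\xi) < 2.19\ldots$, and later sharpened them as follows \cite[Theorem 1.4]{BuKim25}.

\begin{theorem}[Bugeaud and Kim, 2025]\label{BK}
For every integer $b \ge 2$ and every irrational real number $\xi$, we have, with $\mu = \mu(\xi)$,
\begin{equation}\label{BKinf}
\liminf_{n \to + \infty} \frac{p(n, \xi, b)}{n} \ge
1+ \frac{-\mu^3 + 2 \mu^2 + \mu - 1}{\mu^4 - 2 \mu^3 + 3 \mu^2 - 3 \mu + 1}
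\end{equation}
and
\begin{equation}\label{BKsup}
\limsup_{n \to + \infty} \frac{p(n, \xi, b)}{n}
\ge \frac{\mu + \sqrt{4(\mu - 1)^3 + \mu^2}}{2 \mu (\mu - 1)}.
\end{equation}
For $\mu = 2$, these lower bounds are $8/7$ and $(1 + \sqrt 2)/2$, respectively.
\end{theorem}

When $\mu$ is infinite, all the bounds in this paper are read as limits and are trivial.

The proof in \cite{BuKim25} studies the length $r(n, \bfa)$ of the shortest prefix of $\bfa$ in which a word of length $n$ is repeated. It classifies the jumps of this function with the help of the theorem of Fine and Wilf, and then examines pairs of consecutive jumps. Bugeaud, Kaneko, and Kim \cite{BKK25} followed instead the evolution of the Rauzy graphs of $\bfa$, and raised the bound in \eqref{BKsup} to $4/3$ for $\mu = 2$. Their result does not contain Theorem \ref{BK}: it is non-trivial only for $\mu < 2.2$, and it does not bound the lower limit.

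Our aim is to give a short, self-contained proof of Theorem \ref{BK}. We deduce both of its inequalities from a single stronger one.

\begin{theorem}\label{main}
For every integer $b \ge 2$ and every irrational real number $\xi$, we have, with $\mu = \mu(\xi)$,
$$
\liminf_{n \to + \infty} \frac{p(n, \xi, b)}{n} \ge \theta(\mu) := \frac{1}{\mu - 1} + \frac{\mu - 1}{\mu^2}.
$$
In particular, the lower limit is at least $5/4$ when $\mu = 2$.
\end{theorem}

Since
\begin{equation}\label{theta}
\theta(\mu) = 1 + \frac{1 - \mu(\mu-1)(\mu-2)}{\mu^2 (\mu - 1)},
\end{equation}
Theorem \ref{main} is non-trivial for $\mu < 2.324\ldots$, exactly like \eqref{BKsup}, whereas \eqref{BKinf} requires $\mu < 2.246\ldots$

Theorem \ref{main} comes from a statement about words. We write $|Y|$ for the length of a finite word $Y$. A positive integer $q$ is a \emph{period} of $Y = y_1 \ldots y_\ell$ if $y_i = y_{i+q}$ for $1 \le i \le \ell - q$. This condition is void when $q \ge \ell$.

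\begin{proposition}\label{prop}
Let $\nu \ge 2$ and $C \ge 0$ be real numbers. Let $\bfx$ be an infinite word over a finite alphabet such that
\begin{equation}\label{hyp}
|Y| \le (\nu - 1) |X| + \nu q + C
\end{equation}
whenever $XY$ is a prefix of $\bfx$ and $q$ is a period of $Y$. Then
\begin{equation}\label{goal}
p(n+1, \bfx) \ge \theta(\nu) (n - C), \quad n \ge 0.
\end{equation}
\end{proposition}

The proof is an induction on $n$. As $\theta(\nu) < 2$, the only steps that need an argument are those where the complexity increases by exactly $1$. At such a step, $\bfx$ is, apart from a prefix, a product of copies of two words $A$ and $B$. It is then enough to ask whether this product begins with $A$, with $BA$, or with $BB$.

The shape of the Rauzy graph at such a step is classical \cite{Ra83,ArRa91}, and decompositions into two words are used, for instance, by Creutz and Pavlov \cite{CrPa23}. The idea of applying the two cycles of this graph to the present problem, and of counting the non-recurrent prefix in the complexity, appears in \cite{BKK25}. The new point is that one graph suffices, so that we never need to know how the graphs evolve with $n$.

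Section \ref{sec:2} gives the decomposition and Section \ref{sec:3} the induction. Theorems \ref{main} and \ref{BK} are derived in Section \ref{sec:4}, and Section \ref{sec:5} contains a few comments.

\section{Auxiliary combinatorial lemmas}\label{sec:2}

The only result on words that we use without proof is the following one.

\begin{lemma}[Morse and Hedlund \cite{MoHe38}]\label{MH}
If the infinite word $\bfx$ is not ultimately periodic, then $p(n+1, \bfx) \ge p(n, \bfx) + 1$ and $p(n, \bfx) \ge n+1$ for all $n \ge 1$.
\end{lemma}

\begin{lemma}\label{two}
Let $\bfx$ be an infinite word which is not ultimately periodic, and let $n \ge 1$ satisfy $p(n+1, \bfx) = p(n, \bfx) + 1$. Then there are non-empty words $A, B$, a suffix $U$ of $A$, and words $T, W$ (where $T$ and $U$ may be empty) such that
\begin{enumerate}
\item[(a)] $\bfx = T U Z_1 Z_2 Z_3 \ldots$, where every $Z_i$ is $A$ or $B$;
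\item[(b)] every infinite product of copies of $A$ and $B$ begins with $W$;
\item[(c)] $n \le |W| \le |AB|$ and $p(n+1, \bfx) = |TAB| - |W| + n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Rauzy graph of order $n$. Its vertices are the factors of $\bfx$ of length $n$. Each factor $y_1 \ldots y_{n+1}$ is an edge from $y_1 \ldots y_n$ to $y_2 \ldots y_{n+1}$, which we label by its first letter $y_1$. Thus the label of an infinite walk begins with the initial vertex of that walk. The successive factors of $\bfx$ form a walk $\gamma$, with label $\bfx$, which uses every edge.

Every vertex has an outgoing edge, and there is one more edge than there are vertices. Hence one vertex $R$ has two outgoing edges and all the others have exactly one. The walk $\gamma$ takes each of the two edges from $R$ infinitely often, since otherwise it would be ultimately periodic. Following these two edges until the first return to $R$, we get two simple cycles. Let $S$ be the vertex at which they first meet after leaving $R$ (possibly $S = R$). From there on they coincide. So they share a path $P$ from $S$ to $R$, with $m \ge 0$ edges, and no other edge. No edge leads out of their union $H$.

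Let $A$ and $B$ be the labels of the two cycles, read from $S$. Let $W$ be the label of $P$ followed by the word $R$, so that $|W| = m + n$. An infinite product of copies of $A$ and $B$ labels a walk which begins with $P$ and continues from $R$. This proves (b).

Let $T$ be the label of $\gamma$ up to its first vertex in $H$. From this vertex, $\gamma$ reaches $S$ along a final part of one of the cycles, which we may take to be the cycle labelled $A$. Afterwards it runs through complete cycles. This proves (a).

The first $|T|$ edges of $\gamma$ are distinct, since otherwise $\gamma$ would loop forever outside $H$. As $H$ has $|AB| - m$ edges, we get $p(n+1, \bfx) = |T| + |AB| - m$. Finally, every factor of length $n+1$ of $Z_1 Z_2 \ldots$ is an edge of $H$, so Lemma \ref{MH} gives $|AB| - m \ge n + 2$. This proves (c).
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:3}

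Write $p(\cdot) = p(\cdot, \bfx)$, $\kappa = \nu - 1$, and $\theta = \theta(\nu) = 1/\kappa + \kappa/\nu^2$. Note that $\kappa \ge 1$ and $\theta \le 5/4$. By \eqref{hyp}, the word $\bfx$ is not ultimately periodic. In view of Lemma \ref{MH}, we may assume that $\theta \ge 1$.

Inequality \eqref{goal} is clear for $n = 0$. Let $n \ge 1$. If $p(n+1) \ge p(n) + 2$, then \eqref{goal} for $n$ follows from \eqref{goal} for $n - 1$. Suppose therefore that $p(n+1) = p(n) + 1$, and take the words given by Lemma \ref{two}. Write $A = VU$, let $t, u, v, k$ be the lengths of $T, U, V, B$, respectively, and set
$$
L = |TAB| = t + u + v + k, \qquad N = |W| - C, \qquad E = \kappa L - N.
$$
We claim that
\begin{equation}\label{claim}
N \le \kappa t + \Bigl( \kappa + \frac{\nu}{\kappa} \Bigr) E.
\end{equation}

By (a) and (b), the word $T U Z_1 \ldots Z_j W$ is a prefix of $\bfx$ for every $j \ge 0$. Moreover, (b) shows that
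\begin{itemize}
\item[--] $UW$ and $UAW$ are factors of $AAA\ldots$, so they have period $u + v$;
\item[--] $W$, $BW$, and $BBW$ are factors of $BBB\ldots$, so they have period $k$;
\item[--] $UBAW$ is a factor of $ABAB\ldots$, so it has period $u + v + k$.
\end{itemize}
We apply \eqref{hyp} with these periods, writing $X \cdot Y$ to show where a prefix is cut.

\smallskip
\noindent $\bullet$ Case (i): $Z_1 = A$.

The prefix $T \cdot UAW$ gives $N + u \le \kappa (t + u + v)$, that is, $u + \kappa k \le E$. The prefix $TU \cdot W$ gives
$$
N \le \kappa t + \kappa u + \nu k.
$$
Since $u \le E$ and $k \le E/\kappa$, we get \eqref{claim}.

\smallskip
\noindent $\bullet$ Case (ii): $Z_1 = B$ and $Z_2 = A$.

The prefix $T \cdot UBAW$ gives $N + u \le \kappa L$, that is, $u \le E$. The prefix $TU \cdot BW$ gives $N \le \kappa (t + u + k)$, that is, $v \le E/\kappa$. The prefix $T \cdot UW$ gives
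$$
N \le \kappa t + \kappa u + \nu v,
$$
and \eqref{claim} follows.

\smallskip
\noindent $\bullet$ Case (iii): $Z_1 = Z_2 = B$.

The prefix $TU \cdot BBW$ gives $N + k \le \kappa (t + u + k)$, that is, $k + \kappa v \le E$. Let $W'$ be $W$ with its first $v$ letters deleted (the empty word if $v \ge |W|$). It has period $k$. By (b), the word $VUW = AW$ begins with $W$, so $UW$ begins with $W'$. The prefix $T \cdot W'$ gives
$$
N \le \kappa t + \nu k + v \le \kappa t + \nu E.
$$
Since $E \ge 0$ and $\nu = \kappa + 1 < \kappa + \nu/\kappa$, we get \eqref{claim} again.

\smallskip

The claim is proved. By (c), we have $t \le L - N$, that is, $\kappa t \le E + N - \kappa N$. Inserting this into \eqref{claim}, we find
$$
\kappa N \le \Bigl( 1 + \kappa + \frac{\nu}{\kappa} \Bigr) E = \frac{\nu^2}{\kappa} E,
\qquad \hbox{whence} \qquad
L = \frac{N + E}{\kappa} \ge \theta N.
$$
Using (c) once more, together with $\theta \ge 1$, we conclude that
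$$
p(n+1) = L - (|W| - n) \ge \theta (|W| - C) - \theta (|W| - n) = \theta (n - C).
$$
This completes the induction. \qed

\section{Proofs of Theorems \ref{main} and \ref{BK}}\label{sec:4}

The passage from repetitions to rational approximations is standard; see for instance \cite{FeMa97,Ad10,BuKim17}. We include the argument.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu > \mu$. Since $\xi$ is irrational, there is $C \ge 0$ such that
\begin{equation}\label{dioph}
|\xi - r/s| \ge b^{-C} s^{-\nu} \quad \hbox{for all integers $r$ and $s \ge 1$.}
\end{equation}
We check that the word $\bfa$ satisfies \eqref{hyp}. Let $XY$ be a prefix of $\bfa$ and $q$ a period of $Y$. We may assume that $q \le |Y|$. Let $Q$ be the prefix of $Y$ of length $q$. Replacing $\bfa$ by $XQQQ\ldots$ in \eqref{xiexp} yields a fraction $r/s$ with $s = b^{|X|} (b^q - 1)$. Both sequences of digits begin with $XY$, so
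$$
b^{-|X| - |Y|} \ge |\xi - r/s| \ge b^{-C - \nu (|X| + q)},
$$
which is \eqref{hyp}. By Proposition \ref{prop}, the lower limit of $p(n, \xi, b)/n$ is at least $\theta(\nu)$. It remains to let $\nu$ tend to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BK}]
Let $f$ and $g$ be the right-hand sides of \eqref{BKinf} and \eqref{BKsup}. By Lemma \ref{MH} and Theorem \ref{main}, it is enough to show that each of them is less than $\theta(\mu)$ whenever it exceeds $1$.

Assume that $f > 1$, and compare the fraction in \eqref{BKinf} with the one in \eqref{theta}. Its numerator is smaller by $(\mu - 1)(\mu - 2) \ge 0$, and its denominator $(\mu - 1)(\mu^3 - \mu^2 + 2\mu - 1)$ exceeds $(\mu - 1) \mu^2$. Hence $f < \theta(\mu)$.

The number $g$ satisfies $(\mu - 1) g^2 - g = (\mu - 1)^2/\mu^2$. If $g > 1$, this gives
\[
g = \frac{1}{\mu - 1} + \frac{\mu - 1}{\mu^2 g} < \theta(\mu). \qedhere
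\]
\end{proof}

\section{Final discussion}\label{sec:5}

Proposition \ref{prop} holds for every $n$, so any explicit irrationality measure \eqref{dioph} gives an explicit lower bound for the complexity. If $\xi$ is badly approximable, we may take $\nu = 2$, and we get $p(n, \xi, b) \ge 5n/4 - O(1)$.

The constant $5/4$ comes from Case (ii). For $\nu = 2$, the values $t = u = v = N/4$ and $k = N/2$ give equality in the three estimates of that case and in $t \le L - N$. We do not know whether $5/4$ is best possible in Theorem \ref{main}. For the upper limit and $\mu$ close to $2$, the bound of \cite{BKK25} remains stronger than ours.

Finally, Bugeaud and Kim derive \eqref{BKsup} from an inequality between the upper and lower limits of $r(n, \bfx)/n$ \cite[Proposition 1.6]{BuKim25}. Our argument counts factors directly, and neither uses nor reproves that inequality.

\end{document}
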